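\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\newcommand\bbr{\mathbb{R}}
\newcommand\bbz{\mathbb{Z}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\field{{\mathrm{k}}}

\title{Majorisation and the boundary at infinity of spaces of non-Archimedean graded norms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the G\'erardin action of filtrations on graded norms, for an arbitrary graded linear series over a non-Archimedean field. We show that it contracts relative spectra in the sense of majorisation. It is therefore jointly $d_p$-contracting for every $p$, which answers a question of Reboulet. We then prove that relative limit measures converge along rays, in Wasserstein distance and on the $d_p$-completions, so that filtrations embed isometrically into the boundary at infinity. Finally, on a polarised variety of positive dimension, we show that this embedding is onto if the field is trivially valued, and has nowhere dense image otherwise.
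\end{abstract}

\tableofcontents

\section*{Introduction.}

\paragraph{Norms, filtrations and the G\'erardin action.} Let $V$ be a finite-dimensional vector space over a non-Archimedean field $\field$. The space $\cN(V)$ of ultrametric norms on $V$ goes back to Goldman--Iwahori \cite{GI}. Two norms $\alpha,\beta$ have a \textit{relative spectrum} $\lambda(\alpha,\beta)$, whose $L^p$ norms are the distances $d_p$ of Boucksom--Eriksson \cite{BE}. The directions at infinity in $\cN(V)$ form the space $\cN_0(V)$ of filtrations of $V$. G\'erardin \cite{Ger} lets a filtration $\chi$ act on a norm $\alpha$, in such a way that $t\mapsto t\chi.\alpha$ is the geodesic ray from $\alpha$ in the direction $\chi$.

\paragraph{The graded setting.} Reboulet \cite{Reb} carried this picture over to the section ring $R$ of an ample line bundle on a smooth projective variety. There, $\cN(R)$ and $\cN_0(R)$ are the spaces of bounded submultiplicative norms and filtrations, and the relative spectrum is replaced by the relative limit measure $\sigma(\alpha,\beta)$ of Chen--Maclean \cite{CM}. Theorem A of \cite{Reb} says that the action is jointly $1$-Lipschitz for $d_1$; the case of $d_p$, $1<p<\infty$, is left open there, along with Busemann convexity. Theorem B of \cite{Reb} says that $t^{-1}_*\sigma(t\chi.\alpha,t\psi.\beta)$ converges weakly to $\sigma(\chi,\psi)$. It is the counterpart of a theorem of Finski \cite{Fin} in K\"ahler geometry, and suggests that $\cN_0(R)$ is the boundary at infinity of $\cN(R)$.

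We strengthen both theorems, and decide when filtrations make up the whole boundary. Let $X$ be a geometrically reduced projective scheme over $\field$, let $L$ be any line bundle, and let $R\subset R(X,L)$ be any graded subalgebra with a nonzero element of positive degree. For $p\in[1,\infty)$, denote by $\cN^p(R)$ and $\cN^p_0(R)$ the $d_p$-completions of $\cN(R)$ and $\cN_0(R)$. Let $\lambda(\alpha,\beta)$ be the nonincreasing function on $(0,1)$ with distribution $\sigma(\alpha,\beta)$. Write $f\prec g$ if $\int\theta\circ f\leq\int\theta\circ g$ for every convex function $\theta$.

\bigskip\noindent\textbf{Theorem A.} Let $p\in[1,\infty)$. The relative spectrum, the action and the geodesics extend continuously to the $d_p$-completions, and the following hold.
\begin{enumerate}
\item For $\chi,\psi\in\cN^p_0(R)$ and $\alpha,\beta\in\cN^p(R)$,
$$\lambda(\chi.\alpha,\psi.\beta)\prec\lambda(\chi,\psi)+\lambda(\alpha,\beta).$$
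In particular, $d_p(\chi.\alpha,\psi.\beta)\leq d_p(\chi,\psi)+d_p(\alpha,\beta)$.
\item For geodesics $t\mapsto\alpha_t,\beta_t$ in $\cN^p(R)$ and $t\in[0,1]$,
$$\lambda(\alpha_t,\beta_t)\prec(1-t)\lambda(\alpha_0,\beta_0)+t\lambda(\alpha_1,\beta_1).$$
In particular, $t\mapsto d_p(\alpha_t,\beta_t)$ is convex.
\end{enumerate}

\bigskip\noindent\textbf{Theorem B.} For $\chi,\psi\in\cN^p_0(R)$ and $\alpha,\beta\in\cN^p(R)$,
$$\lim_{t\to\infty}t^{-1}\lambda(t\chi.\alpha,t\psi.\beta)=\lambda(\chi,\psi)\quad\text{in }L^p(0,1).$$
Equivalently, $t^{-1}_*\sigma(t\chi.\alpha,t\psi.\beta)\to\sigma(\chi,\psi)$ in the $p$-Wasserstein distance. If $\alpha=\beta$, the family $t^{-1}\lambda(t\chi.\alpha,t\psi.\alpha)$ is nondecreasing for $\prec$.

\bigskip This contains \cite[Theorem B]{Reb}, by Proposition \ref{prop:rays}. We do not use that result. Its proof relies on a convergence property of monotone families of graded norms which fails in general (Remark \ref{rem:monotone}), and our argument is of a different nature.

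Following Darvas--Lu \cite{DL}, Theorem A allows us to define the chordal distance
$$\hat d_p(\rho,\rho')=\lim_{t\to\infty}t^{-1}d_p(\rho_t,\rho'_t)$$
between geodesic rays in $\cN^p(R)$. Let $\cR^p(R)$ be the resulting metric space; for $p=2$, it is the cone over the Tits boundary of the CAT(0) space $\cN^2(R)$. By Theorem B, the map
$$\iota:(\cN_0^p(R),d_p)\to(\cR^p(R),\hat d_p),\qquad\chi\mapsto\{t\chi.\alpha\}_t,$$
is an isometric embedding which does not depend on $\alpha$.

\bigskip\noindent\textbf{Theorem C.} Assume that $X$ is integral of positive dimension, $L$ is ample and $R=R(X,L)$. Let $p\in[1,\infty)$.
\begin{enumerate}
\item If $\field$ is trivially valued, then $\iota$ is surjective.
\item Otherwise, the image of $\iota$ is closed and nowhere dense. Its complement contains a ray all of whose points are classes of bounded graded norms.
\end{enumerate}

\bigskip This is compatible with the radial isometry of \cite{Reb}, which concerns rays that are geodesic in each degree separately. Theorem C shows that the metric space of graded norms has many more rays than those.

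\paragraph{Strategy of proof.} Theorem A rests on the fact that a map which preserves order, translations and volume is a contraction for $\prec$. This is the argument of Crandall--Tartar \cite{CT}, see also Li--Mathias \cite{LiM}; we combine it with the volume identity of \cite{Reb}. In finite dimension, the convexity of the vector-valued distance on a building is due to Parreau \cite{Par2}, and the action of filtrations on buildings is studied for the Euclidean distance by Cornut \cite{Cor}.

The difficulty in Theorem B is to exchange the limits in the degree and in $t$. We approximate $\chi$ by a minimum of finitely many divisorial valuations, as in Boucksom--Jonsson \cite{BJ}, and refine this minimum to a complete flag with multiplicative properties, in the spirit of Trusiani's multipoint Okounkov bodies \cite{Tru}. Such a flag almost computes the distance from $\chi$ to any other filtration. We then show that the associated Chebyshev transforms \cite{WN,CM} of a ray converge to the concave transform \cite{BC} of its direction. No pluripotential theory is needed.

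The model for Theorem C is the non-maximal ray on the Riemann sphere attached to a polar Cantor set \cite{Dar}, \cite[Example 6.10]{BBJ}. We obtain our ray by gluing longer and longer pieces of rays directed by filtrations. These filtrations come from a Noether normalisation, a device also used in \cite{RebT} to construct flats.

\paragraph{Thoughts.} Theorem C does not describe the rays outside the image of $\iota$. The basic example of Section \ref{sect:cantor} is a locally uniform limit of rays directed by filtrations, and we do not know whether every ray is such a limit. Part (1) of Theorem C holds for every $R$, but we prove part (2) only for ample $L$.

\paragraph{Organisation of the paper.} Section 1 deals with a single vector space, and Section 2 with graded algebras. Theorem A is proven in Section \ref{sect:completion}, Theorem B in Section \ref{sect:radial}, and Theorem C in Sections \ref{sect:cantor} and \ref{sect:image}.

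\section*{Notation.}

The field $\field$ is complete for an ultrametric absolute value, possibly trivial, and $\val:=-\log|\cdot|$. Norms are written additively, $\alpha=-\log\|\cdot\|$. Compared with \cite{Reb}, the order is thus reversed, the maximum of two norms becomes the minimum $\wedge$, and the trivial norm is $0$. The signs of $\lambda$, $\sigma$ and $\vol$ are unchanged.

We view a vector of $\bbr^N$ as a step function on $(0,1)$, so that $\int$ is the mean and $\|\cdot\|_p$ is normalised. For $f,g\in L^1(0,1)$, recall that $f\prec g$ if and only if $\int f=\int g$ and $\int(f-c)_+\leq\int(g-c)_+$ for all $c\in\bbr$. This relation passes to $L^1$ limits and implies $\|f\|_p\leq\|g\|_p$. If $f_i\prec g_i$ and the $g_i$ are nonincreasing, then $f_1+f_2\prec g_1+g_2$.

\section{Majorisation in the space of norms.}

In this section, $V$ is a $\field$-vector space of finite dimension $N\geq1$.

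\subsection{Preliminaries: the Goldman--Iwahori space.}

A \textit{norm} is a map $\alpha:V\to\bbr\cup\{+\infty\}$, infinite only at $0$, such that $\alpha(av)=\val(a)+\alpha(v)$ and $\alpha(v+w)\geq\min(\alpha(v),\alpha(w))$. Norms form the space $\cN(V)$. Norms for the trivial valuation are called \textit{filtrations}, and form the space $\cN_0(V)$. For two norms, or two filtrations, we set
$$\lambda_i(\alpha,\beta)=\sup_{\dim W=i}\ \inf_{W-\{0\}}(\alpha-\beta),\qquad1\leq i\leq N,$$
and, with $\lambda=(\lambda_i)_i$,
$$d_p(\alpha,\beta)=\|\lambda(\alpha,\beta)\|_p,\quad\vol(\alpha,\beta)=\int\lambda(\alpha,\beta),\quad\delta(\alpha,\beta)=\int\lambda(\alpha,\beta)_+.$$
A basis $(e_i)$ is \textit{orthogonal} for $\alpha$ if $\alpha(\sum a_ie_i)=\min_i\alpha(a_ie_i)$ for all scalars $a_i$. A norm with such a basis is \textit{diagonalisable}. We use the following facts from \cite[Sections 1--2]{BE} and \cite[Section 1]{Reb}.
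\begin{enumerate}
\item Diagonalisable norms are $d_\infty$-dense. Over a spherically complete field, for instance a trivially valued one, every norm is diagonalisable.
\item A diagonalisable norm has an orthogonal basis adapted to any given flag, and hence one in common with any filtration. Two diagonalisable norms have a common orthogonal basis, and $\lambda(\alpha,\beta)$ is then the nonincreasing rearrangement of the $\alpha(e_i)-\beta(e_i)$.
\item One has $\vol(\alpha,\omega)=\vol(\alpha,\beta)+\vol(\beta,\omega)$. If $(e_i)$ and $(f_i)$ are orthogonal for $\alpha$ and $\beta$ respectively, and have the same determinant, then $N\vol(\alpha,\beta)=\sum\alpha(e_i)-\sum\beta(f_i)$.
\item Ground field extension preserves order, orthogonal bases and $\lambda$, and commutes with restriction to subspaces.
\end{enumerate}

For $\chi\in\cN_0(V)$ and $\alpha\in\cN(V)$, the \textit{G\'erardin action} $\chi.\alpha$ is the smallest norm above the function $\chi+\alpha$, that is,
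\begin{equation}\label{eq:action}
(\chi.\alpha)(v)=\sup_{v=\sum v_j}\min_j\,(\chi(v_j)+\alpha(v_j)).
\end{equation}
The \textit{geodesic} $[\alpha,\beta]_t$, $t\in[0,1]$, is the smallest norm above $(1-t)\alpha+t\beta$, and is given by the analogous formula. A basis which is orthogonal for both arguments is orthogonal for $\chi.\alpha$, resp.\ $[\alpha,\beta]_t$, with values $\chi(e_i)+\alpha(e_i)$, resp.\ $(1-t)\alpha(e_i)+t\beta(e_i)$.

These operations, as well as $\lambda$ and $\wedge$, are monotone in each argument, and translating all arguments by constants changes them by a constant. They are therefore $d_\infty$-continuous, and identities between them may be checked on diagonalisable norms. In this way one sees that the action and geodesics commute with ground field extension, that subsegments of geodesics are geodesics, and that $t\mapsto t\chi.\alpha$ is a \textit{ray}, i.e.\ is a geodesic on each segment of $[0,\infty)$. Using also the cocycle formula, one recovers the identities of \cite{Reb}:
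\begin{align}
\delta(\alpha,\beta)&=\vol(\alpha,\alpha\wedge\beta),\label{eq:delta}\\
\vol(\chi.\alpha,\psi.\beta)&=\vol(\chi,\psi)+\vol(\alpha,\beta),\label{eq:volaction}\\
\vol([\alpha_0,\alpha_1]_t,[\beta_0,\beta_1]_t)&=(1-t)\vol(\alpha_0,\beta_0)+t\vol(\alpha_1,\beta_1).\label{eq:volgeod}
\end{align}

\subsection{Contraction of the relative spectrum.}

For $a,b\in\bbr^N$, let $\lambda(a,b)$ be the nonincreasing rearrangement of $a-b$, and define $\vol$ and $\delta$ as above. Then \eqref{eq:delta} also holds in $\bbr^N$.

\begin{lemma}\label{lem:CT}
Let each of $E,E'$ be one of $\cN(V)$, $\cN_0(V)$, $\bbr^N$, and let $\theta>0$. Let $\Phi:E\to E'$ be an order-preserving map such that, for all $\alpha,\beta\in E$ and $c\in\bbr$,
$$\Phi(\alpha+c)=\Phi(\alpha)+\theta c,\qquad\vol(\Phi\alpha,\Phi\beta)=\theta\vol(\alpha,\beta).$$
Then $\lambda(\Phi\alpha,\Phi\beta)\prec\theta\lambda(\alpha,\beta)$.
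\end{lemma}
\begin{proof}
We have $\Phi(\alpha\wedge\beta)\leq\Phi\alpha\wedge\Phi\beta$. Since $\vol$ is nonincreasing in its second variable, \eqref{eq:delta} gives
$$\delta(\Phi\alpha,\Phi\beta)\leq\vol(\Phi\alpha,\Phi(\alpha\wedge\beta))=\theta\delta(\alpha,\beta).$$
Replacing $\beta$ by $\beta+c$ yields $\int(\lambda(\Phi\alpha,\Phi\beta)-\theta c)_+\leq\int(\theta\lambda(\alpha,\beta)-\theta c)_+$ for every $c$. The two means agree by assumption.
\end{proof}

\begin{theorem}\label{thm:findim}
For all norms and filtrations on $V$, and $t\in[0,1]$:
\begin{enumerate}
\item $\lambda(\alpha,\omega)-\lambda(\beta,\omega)\prec\lambda(\alpha,\beta)$, and $\lambda(\alpha,\omega)\prec\lambda(\alpha,\beta)+\lambda(\beta,\omega)$;
\item $\lambda(\chi.\alpha,\psi.\beta)\prec\lambda(\chi,\psi)+\lambda(\alpha,\beta)$;
\item $\lambda([\alpha_0,\alpha_1]_t,[\beta_0,\beta_1]_t)\prec(1-t)\lambda(\alpha_0,\beta_0)+t\lambda(\alpha_1,\beta_1)$.
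\end{enumerate}
\end{theorem}
\begin{proof}
The first part of (1) is Lemma \ref{lem:CT} for $\Phi=\lambda(\cdot,\omega)$. Adding $\lambda(\beta,\omega)$ to both sides gives the second part. By \eqref{eq:volaction}, the lemma applies to the action in each variable, so
$$\lambda(\chi.\alpha,\psi.\alpha)\prec\lambda(\chi,\psi),\qquad\lambda(\psi.\alpha,\psi.\beta)\prec\lambda(\alpha,\beta).$$
Now (2) follows from (1). For (3) with $0<t<1$, argue in the same way using \eqref{eq:volgeod}, with $\theta=1-t$ for the first endpoint and $\theta=t$ for the second.
\end{proof}

\subsection{Flags.}

A \textit{marked flag} is a complete flag $V=V_1\supset\dots\supset V_{N+1}=0$ together with linear forms $a_i$ on $V_i$ with kernel $V_{i+1}$. To a norm or filtration $\alpha$ we attach $g_\alpha\in\bbr^N$ by
$$g_\alpha(i)=\sup\{\alpha(v):v\in V_i,\ a_i(v)=1\}.$$
The flag \textit{refines} a filtration $\chi$ if each subspace $\{\chi\geq c\}$ is one of the $V_i$.

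\begin{lemma}\label{lem:flag}
For two norms, or two filtrations, we have
$$\int(g_\alpha-g_\beta)=\vol(\alpha,\beta),\qquad\|g_\alpha-g_\beta\|_1\leq d_1(\alpha,\beta).$$
If the flag refines $\chi$, then $\|g_\chi-g_\psi\|_1=d_1(\chi,\psi)$ for every filtration $\psi$.
\end{lemma}
\begin{proof}
The map $\alpha\mapsto g_\alpha$ preserves order and translations, so we may assume that the norms are diagonalisable. Choose an orthogonal basis for $\alpha$ with $e_i\in V_i$ and $a_i(e_i)=1$; then $g_\alpha(i)=\alpha(e_i)$. All bases normalised in this way have the same determinant, which proves the volume formula. The inequality follows from Lemma \ref{lem:CT}. If the flag refines $\chi$, an adapted orthogonal basis for $\psi$ is also orthogonal for $\chi$, whence the last claim.
\end{proof}

\subsection{Geodesic rays.}

For diagonalisable norms, the next statement is in \cite[Section 1.7]{Reb}, after \cite{Par1}. We only need the general case to compare our Theorem B with that of \cite{Reb}.

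\begin{proposition}\label{prop:rays}
Every ray in $\cN(V)$ has the form $\alpha_t=t\chi.\alpha_0$, where $\chi\in\cN_0(V)$ is the pointwise limit of $\alpha_t/t$.
\end{proposition}
\begin{proof}
Extend the ray to a spherically complete field $K\supset\field$. There it equals $t\chi.\alpha_0$, with $\chi=\lim\alpha_t/t\in\cN_0(V_K)$. It suffices to show that $\chi$ is defined over $\field$. Let $c>c'$ be consecutive values of $\chi$, and let $W=\{\chi\geq c\}$ have dimension $r$. An orthogonal basis for $\chi$ and $\alpha_0$ gives a splitting $V_K=W\oplus W'$.

Since $\lambda_r(\alpha_t,\alpha_0)=tc$, there is an $r$-dimensional subspace $W_t\subset V$ on which $\alpha_t\geq\alpha_0+tc-1$. The same inequality holds on $W_t\otimes K$. For $v=w+w'$ in this space,
$$\alpha_0(w')+tc'\geq\alpha_t(w')\geq\alpha_t(v)\geq\alpha_0(v)+tc-1.$$
Thus, for large $t$, $W_t\otimes K$ is the graph of a linear map $W\to W'$ whose norm tends to $0$. As $\field$ is closed in $K$, the limit $W$ is a $\field$-point of the Grassmannian.
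\end{proof}

\section{The boundary at infinity of the space of graded norms.}

We fix $X$, $L$ and $R=\bigoplus_mR_m$ as in the introduction, and set $N_m=\dim R_m$. Limits in $m$ are taken along the positive integers ordered by divisibility, and ``for large $m$'' means for all sufficiently divisible $m$. For the section ring of an ample line bundle, the limit measures below are also limits along all integers \cite[Theorem 9.5]{BE}.

\subsection{First definitions.}

A \textit{graded norm} $\alpha$ is a sequence of norms $\alpha_m\in\cN(R_m)$, $m\geq1$, such that $\alpha(ss')\geq\alpha(s)+\alpha(s')$. A continuous metric $\phi$ on the Berkovich analytification of $L$ gives an example, $\alpha^\phi(s)=-\log\sup|s|_{m\phi}$. The space $\cN(R)$ consists of the graded norms with $d_\infty(\alpha_m,\alpha^\phi_m)=O(m)$. The space $\cN_0(R)$ consists of the graded filtrations with $d_\infty(\chi_m,0)=O(m)$.

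The action, geodesics and $\wedge$ are defined degree by degree. They preserve these spaces, as one sees by multiplying decompositions in \eqref{eq:action} and in its analogue for geodesics. The translate $\alpha+c$ is given by $\alpha_m+mc$.

Our tool for counting is the following result of Kaveh--Khovanskii \cite[Section 1]{KK}.

\begin{theorem}\label{thm:KK}
Let $\Gamma\subset\bbz_{>0}\times\bbz^n$ be a nonempty semigroup whose slices $\Gamma_m$ satisfy $|\gamma|\leq Cm$ for $\gamma\in\Gamma_m$. Then $m^{-q}\#\Gamma_m$ has a finite positive limit for some integer $q\geq0$. For each $\epsilon>0$, there is a finitely generated subsemigroup $\Gamma'$ with $\#\Gamma'_m\geq(1-\epsilon)\#\Gamma_m$ for large $m$.
\end{theorem}

The limit is the volume of the Okounkov body, normalised using the group generated by $\Gamma$. The second assertion follows by applying this formula to finitely generated subsemigroups exhausting $\Gamma$.

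\subsection{Multiplicative flags.}\label{sect:mult}

In this section and in Section \ref{sect:adapted}, we assume that $\field$ is algebraically closed and nontrivially valued. Besides submultiplicativity, we use only two properties of the graded norms involved: they are at mutual distance $O(m)$, and $\alpha_m\leq\alpha^\phi_m+Cm$. Both survive ground field extension, the second because the extension of a norm is the smallest norm with the same restriction. The scheme $X$ stays reduced, and relative spectra are unchanged. The assumption on $\field$ will therefore be harmless.

Choose a finite totally ordered set $I$ and, for each $i\in I$:
\begin{itemize}
\item an irreducible component $X_i$ of $X$, each component being chosen at least once;
\item a normal projective birational model $Y_i\to X_i$, a smooth closed point $y_i\in Y_i$, and local coordinates $x$ and a trivialisation of $L$ at $y_i$;
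\item real numbers $b_i\geq0$ and $c_i$.
\end{itemize}
Expand $s\in R_m$ at $y_i$ as $\sum_\gamma a_{i,\gamma}(s)x^\gamma$. Let $\nu_i(s)$ be the lexicographically least exponent which occurs, and put
$$v_i(s)=b_i\nu_i(s)_1+c_im.$$
Here $v_i(s)=+\infty$ if $s$ vanishes on $X_i$, and the first coordinate is read as $0$ if $\dim X_i=0$. For $s\neq0$, let $i$ be the least index minimising $v_i(s)$, and set $\nu(s)=(i,\nu_i(s))$. We call $a_{\nu(s)}(s)$ the \textit{leading coefficient} of $s$.

Equivalently, order the pairs $(i,\gamma)$ by the lexicographic order of the triples $(b_i\gamma_1+c_im,i,\gamma)$; then $\nu(s)$ is the least pair with nonzero coefficient. Hence $\Gamma_m:=\nu(R_m-\{0\})$ has $N_m$ elements. The subspaces $\{\nu\geq(i,\gamma)\}$ and the forms $a_{i,\gamma}$ define a marked flag of $R_m$, indexed by $\Gamma_m$.

\begin{definition}
A sequence of marked flags obtained in this way is a \textit{multiplicative flag}.
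\end{definition}

Each $v_j$ is additive on products. So if $\nu(s)=(i,\gamma)$ and $\nu(s')=(i,\gamma')$ have the same index $i$, then $\nu(ss')=(i,\gamma+\gamma')$, and the leading coefficients multiply. The set
$$\Gamma^i=\{(m,\gamma):(i,\gamma)\in\Gamma_m\}$$
is therefore a semigroup, possibly empty, on which $g_\alpha$ is superadditive for every graded norm or filtration $\alpha$. The standard bound $|\nu_i(s)|\leq Cm$ \cite[Section 1]{LM} shows that Theorem \ref{thm:KK} applies to it.

The coordinates identify a neighbourhood of $y_i$ in the analytification of $Y_i$ with a closed polydisc of some radius $r>0$, on which the trivialisation is defined. The Cauchy inequalities give $|a_{i,\gamma}(s)|r^{|\gamma|}\leq e^{Cm}\sup|s|_{m\phi}$. Consequently, each $\alpha\in\cN(R)$ satisfies
\begin{equation}\label{eq:cauchy}
g_\alpha\leq C_\alpha m\quad\text{on }\Gamma_m.
\end{equation}

\begin{lemma}\label{lem:monomials}
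Fix a multiplicative flag, $\chi\in\cN_0(R)$ and $\epsilon\in(0,1)$. There are finitely many homogeneous $e_j\in R$ of positive degree, and integers $w_j\leq\chi(e_j)$, with the following property. For large $m$, all but at most $\epsilon N_m$ elements of $\Gamma_m$ have the form $\nu(s)$, for a monomial $s=\prod e_j^{n_j}\in R_m$ with leading coefficient $1$ and
$$\sum n_jw_j\geq g_\chi(\nu(s))-\epsilon m.$$
\end{lemma}
\begin{proof}
Choose $C$ with $|\chi_m|\leq(C-1)m$ on nonzero sections. For each nonempty $\Gamma^i$, consider the semigroup
$$S=\{(m,\gamma,w)\in\Gamma^i\times\bbz:-Cm\leq w\leq g_\chi(m,\gamma)\}.$$
By Theorem \ref{thm:KK}, given $\eta>0$, a finitely generated $S'\subset S$ misses at most $\eta(2Cm+1)\#\Gamma^i_m$ elements of $S_m$ for large $m$. Call $\gamma\in\Gamma^i_m$ \textit{bad} if $S'$ contains no $(m,\gamma,w)$ with $w\geq g_\chi(m,\gamma)-\epsilon m$. Each bad $\gamma$ accounts for at least $\epsilon m-1$ missing elements. With $\eta=\epsilon^2/(4C)$, there are thus at most $\epsilon\#\Gamma^i_m$ bad exponents for large $m$.

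For each generator $(m_j,\gamma_j,w_j)$ of $S'$, choose $e_j\in R_{m_j}$ with $\nu(e_j)=(i,\gamma_j)$, leading coefficient $1$, and $\chi(e_j)\geq w_j$. Taking these sections for all $i$ proves the lemma.
\end{proof}

\subsection{Relative limit measures and completions.}\label{sect:completion}

The next result is essentially that of \cite{CM}. We include a proof to cover our level of generality.

\begin{proposition}
For $\alpha,\beta$ both in $\cN(R)$, or both in $\cN_0(R)$, the functions $m^{-1}\lambda(\alpha_m,\beta_m)$ converge in every $L^p(0,1)$, $p<\infty$, to a bounded nonincreasing function $\lambda(\alpha,\beta)$.
\end{proposition}
\begin{proof}
Extend the ground field and fix a multiplicative flag. For $\tau\in\bbr$, the sets $\{g_\alpha\geq\tau m\}\subset\Gamma^i$ are semigroups. By Theorem \ref{thm:KK}, the proportion of $\Gamma_m$ on which $g_\alpha\geq\tau m$ converges. In view of \eqref{eq:cauchy}, the mean of $\max(g_\alpha/m,-M)$ converges for every $M$, and likewise for $\beta$.

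The difference of these two truncations is bounded independently of $m$ and $M$, and so is $(g_\alpha-g_\beta)/m$. They agree on any given finitely generated subsemigroup of $\Gamma^i$ once $M$ is large, by superadditivity. Hence Theorem \ref{thm:KK} and Lemma \ref{lem:flag} show that $m^{-1}\vol(\alpha_m,\beta_m)$ converges.

Applying this to $\alpha$ and $\alpha\wedge(\beta+c)$, we see from \eqref{eq:delta} that $\int(m^{-1}\lambda(\alpha_m,\beta_m)-c)_+$ converges for all $c$. The functions $m^{-1}\lambda(\alpha_m,\beta_m)$ are uniformly bounded, so their distributions converge weakly. Being nonincreasing, they converge in $L^p$.
\end{proof}

We define $d_p$, $\vol$ and $\delta$ from $\lambda(\alpha,\beta)$ as in Section 1, and let $\sigma(\alpha,\beta)$ be its distribution. We write $\alpha\sim\beta$ if $\lambda(\alpha,\beta)=0$.

\begin{proof}[Proof of Theorem A]
Apply Theorem \ref{thm:findim} in degree $m$, divide by $m$ and pass to the limit. All its statements then hold in $\cN(R)$ and $\cN_0(R)$. In particular $d_p$ is a pseudodistance, and we can form the completions $\cN^p(R)$ and $\cN^p_0(R)$. From (1) and the symmetry $\lambda(\beta,\alpha)(u)=-\lambda(\alpha,\beta)(1-u)$, we obtain
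\begin{equation}\label{eq:lip}
\|\lambda(\alpha,\beta)-\lambda(\alpha',\beta')\|_p\leq d_p(\alpha,\alpha')+d_p(\beta,\beta').
\end{equation}
By (2) and (3), the action and the maps $[\cdot,\cdot]_t$ are also Lipschitz for $d_p$. All three therefore extend to the completions, where the majorisations persist. Subsegments of geodesics are still geodesics, so $t\mapsto d_p(\alpha_t,\beta_t)$ is convex.
\end{proof}

In the completions, $\alpha\leq\beta$ means $\delta(\alpha,\beta)=0$. A \textit{ray} in $\cN^p(R)$ is a path on $[0,\infty)$ whose restriction to each segment is one of the geodesics above, affinely parametrised. The path $t\mapsto t\chi.\alpha$ is a ray for all $\chi\in\cN_0^p(R)$ and $\alpha\in\cN^p(R)$. By convexity, $\hat d_p$ is well defined, and $\cR^p(R)$ denotes the set of rays modulo $\hat d_p=0$. The following lemma is a standard consequence of Busemann convexity, compare \cite{DL}.

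\begin{lemma}\label{lem:basepoint}
Every class in $\cR^p(R)$ contains exactly one ray starting at a given $\alpha\in\cN^p(R)$.
\end{lemma}
\begin{proof}
Uniqueness follows from convexity. Given a ray $\rho$, let $D=d_p(\alpha,\rho_0)$ and $\beta^T_t=[\alpha,\rho_T]_{t/T}$. Convexity gives $d_p(\beta^T_t,\rho_t)\leq D$, and then $d_p(\beta^T_t,\beta^{T'}_t)\leq tD/T$ for $t\leq T\leq T'$. The limit as $T\to\infty$ is the required ray.
\end{proof}

\subsection{Flags adapted to a filtration.}\label{sect:adapted}

We return to the assumptions on $\field$ made in Section \ref{sect:mult}.

\begin{proposition}\label{prop:adapted}
Let $\chi\in\cN_0(R)$ and $\epsilon>0$. There are a multiplicative flag and filtrations $\tilde\chi_m\in\cN_0(R_m)$ refined by it, such that $d_1(\chi_m,\tilde\chi_m)\leq\epsilon m$ for large $m$.
\end{proposition}
\begin{proof}
Choose $C$ with $|\chi_m|\leq Cm$ on nonzero sections. Start from any multiplicative flag, which we call auxiliary, and take $e_j,w_j$ as in Lemma \ref{lem:monomials}. The subalgebra $A\subset R$ generated by the $e_j$ satisfies $\operatorname{codim}A_m\leq\epsilon N_m$ for large $m$.

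\paragraph{1. Rees valuations.} Let $B=\field[u,u^{-w_j}e_j]\subset A[u^{\pm1}]$, and for nonzero $s\in A_m$ put
$$\chi'(s)=\max\{w\in\bbz:u^{-w}s\in B\}.$$
Then $\chi'\leq\chi$ and $\chi'(\prod e_j^{n_j})\geq\sum n_jw_j$. The normalisation $\bar B$ of the reduced algebra $B$ is finite over $B$. Hence $\bar B\cap B[u^{-1}]\subset u^{-c}B$ for some integer $c\geq0$.

Let $v_i$ be the orders of vanishing along the components of $\{u=0\}\subset\operatorname{Spec}\bar B$, scaled so that $v_i(u)=1$. An element of $B[u^{-1}]$ lies in $\bar B$ exactly when all the $v_i$ are nonnegative on it. Therefore
\begin{equation}\label{eq:rees}
\chi'\leq\min_iv_i\leq\chi'+c+1\quad\text{on }A_m.
\end{equation}
We may discard any $v_i$ which is infinite on all the $e_j$.

\paragraph{2. Construction of the flag.} Each $v_i$ is a divisorial valuation on the field $\Frac(A/\mathfrak p)(u)$, for some minimal prime $\mathfrak p$ of $A$. This prime is the kernel of restriction to some component $X_i$ of $X$. Let $F\subset\field(X_i)$ be the field of quotients of elements of $A/\mathfrak p$ of equal degree.

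By Abhyankar's inequality and Zariski's characterisation of divisorial valuations, $v_i|_F$ is trivial or divisorial; see \cite[Section 1.3 and Lemma 4.1]{BHJ}. Taking a Gauss extension and then a finite one, we extend it to $\field(X_i)$ as $b_i\ord_{E_i}$. Here $b_i\geq0$, and $E_i$ is a prime divisor on a normal projective model $Y_i$ of $X_i$; no divisor is needed if $b_i=0$. Fix $e\in A_d-\mathfrak p$ with $d>0$. Evaluating $v_i$ on $s^d/e^m\in F$ shows that, for some constant $c_i$,
$$v_i(s)=b_i\ord_{E_i}(s)+c_im,\qquad s\in A_m-\mathfrak p.$$

Choose a general point $y_i\in E_i$ and coordinates in which $E_i=\{x_1=0\}$; if $b_i=0$, any smooth point will do. For each component of $X$, add one more index with $b_i=0$ and $c_i=C$. These data define a multiplicative flag, whose functions $v_i$ on $R_m$ extend the previous ones. It refines the filtration
$$\tilde\chi_m:=\max(-Cm,\min_iv_i),$$
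which takes values in $[-Cm,Cm]$ on nonzero sections. By \eqref{eq:rees},
\begin{equation}\label{eq:sandwich}
\chi'\leq\tilde\chi_m\leq\chi+c+1\quad\text{on }A_m.
\end{equation}

\paragraph{3. The distance estimate.} Every subspace of $R_m$ of dimension greater than $\epsilon N_m$ meets $A_m$ nontrivially. The upper bound in \eqref{eq:sandwich} thus gives $\lambda_j(\tilde\chi_m,\chi_m)\leq c+1$ for $j>\epsilon N_m$, so that
$$\delta(\tilde\chi_m,\chi_m)\leq c+1+2C\epsilon m.$$
In the auxiliary flag, the lower bound in \eqref{eq:sandwich} and Lemma \ref{lem:monomials} give $g_{\tilde\chi}\geq g_\chi-\epsilon m$ outside $\epsilon N_m$ indices. By Lemma \ref{lem:flag}, $\vol(\chi_m,\tilde\chi_m)\leq(1+2C)\epsilon m$. Hence
$$d_1(\chi_m,\tilde\chi_m)=2\delta(\tilde\chi_m,\chi_m)+\vol(\chi_m,\tilde\chi_m)\leq2(c+1)+(6C+1)\epsilon m.$$
Since $C$ does not depend on $\epsilon$, this proves the proposition.
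\end{proof}

\begin{proposition}\label{prop:cheb}
Fix a multiplicative flag, $\chi\in\cN_0(R)$ and $\alpha\in\cN(R)$. On $\Gamma_m$, set $h^\chi_t=t^{-1}(g_{t\chi.\alpha}-g_\alpha)$. Then
$$\lim_{t\to\infty}\limsup_m\ m^{-1}\|h^\chi_t-g_\chi\|_1=0.$$
\end{proposition}
\begin{proof}
If $|\chi_m|\leq Cm$, then both $h^\chi_t$ and $g_\chi$ are bounded by $Cm$. By Lemma \ref{lem:flag} and \eqref{eq:volaction}, both have mean $\vol(\chi_m,0)$. Therefore $\|h^\chi_t-g_\chi\|_1=2\int(g_\chi-h^\chi_t)_+$.

Fix $\epsilon\in(0,1)$, and let $s\in R_m$ be one of the monomials of Lemma \ref{lem:monomials}. There are finitely many $e_j$, so $\alpha(s)\geq-C_\epsilon m$ with $C_\epsilon$ independent of $s$, $m$ and $t$. At the index $\nu(s)$ we find
$$g_{t\chi.\alpha}\geq t\chi(s)+\alpha(s)\geq t(g_\chi-\epsilon m)-C_\epsilon m.$$
With \eqref{eq:cauchy}, this gives $g_\chi-h^\chi_t\leq\epsilon m+(C_\epsilon+C_\alpha)m/t$ outside $\epsilon N_m$ indices. Taking $C_\epsilon,C_\alpha\geq0$, we get
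$$\limsup_m\ m^{-1}\|h^\chi_t-g_\chi\|_1\leq2\epsilon+4C\epsilon+2(C_\epsilon+C_\alpha)/t.$$
Let $t\to\infty$, then $\epsilon\to0$.
\end{proof}

\subsection{Radial convergence of relative spectra.}\label{sect:radial}

\begin{proof}[Proof of Theorem B]
Assume first that $\chi,\psi\in\cN_0(R)$ and $\alpha=\beta\in\cN(R)$. Extend the ground field as in Section \ref{sect:mult}. Given $\epsilon>0$, take the flag of Proposition \ref{prop:adapted} for $\chi$. By Lemma \ref{lem:flag}, for large $m$,
$$\|g_\chi-g_\psi\|_1\geq d_1(\tilde\chi_m,\psi_m)-\epsilon m\geq d_1(\chi_m,\psi_m)-2\epsilon m,$$
while
$$t^{-1}d_1(t\chi_m.\alpha_m,t\psi_m.\alpha_m)\geq\|h^\chi_t-h^\psi_t\|_1.$$
Proposition \ref{prop:cheb}, applied to both $\chi$ and $\psi$, now gives
$$\liminf_{t\to\infty}t^{-1}d_1(t\chi.\alpha,t\psi.\alpha)\geq d_1(\chi,\psi)-2\epsilon.$$
Theorem A provides the opposite bound, so the limit exists and equals $d_1(\chi,\psi)$.

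Replace $\psi$ by $\psi+c$. The functions $f_t=t^{-1}\lambda(t\chi.\alpha,t\psi.\alpha)$ then satisfy $\int|f_t-c|\to\int|\lambda(\chi,\psi)-c|$ for all $c\in\bbr$. They are uniformly bounded, and the functions $x\mapsto|x-c|$ span a dense subspace of the continuous functions on a compact interval. So the distribution of $f_t$ converges weakly to $\sigma(\chi,\psi)$. As $f_t$ is nonincreasing on $(0,1)$, it converges to $\lambda(\chi,\psi)$ in $L^p$.

In general, take $\chi',\psi'\in\cN_0(R)$ and $\alpha'\in\cN(R)$. By \eqref{eq:lip} and Theorem A,
\begin{multline*}
t^{-1}\|\lambda(t\chi.\alpha,t\psi.\beta)-\lambda(t\chi'.\alpha',t\psi'.\alpha')\|_p\\
\leq d_p(\chi,\chi')+d_p(\psi,\psi')+t^{-1}\big(d_p(\alpha,\alpha')+d_p(\beta,\alpha')\big).
\end{multline*}
Let $t\to\infty$, then $\chi'\to\chi$ and $\psi'\to\psi$, using \eqref{eq:lip} once more. This proves the convergence. The Wasserstein distance between measures on $\bbr$ is the $L^p$ distance between their quantile functions, which gives the reformulation. Finally, monotonicity follows from Theorem A(2), since $s\chi.\alpha=[\alpha,t\chi.\alpha]_{s/t}$ for $s\leq t$.
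\end{proof}

\begin{remark}\label{rem:monotone}
Step 1 of the volume argument in \cite[Section 2.5]{Reb} uses that a $d_\infty$-bounded monotone family of graded norms converges to its degreewise limit, and that volumes follow. This can fail. Take distinct rational points $x_1,x_2,\dots$ of $\mathbb P^1$, let $L=\mathcal O(1)$, and set
$$\chi_j=\min(m,\,2^2\ord_{x_1},\dots,2^{j+1}\ord_{x_j})\quad\text{on }R_m.$$
Then $\chi_j.\alpha$ decreases to $\alpha$ in each degree. However, $\{\chi_j\geq m\}$ has codimension at most $m/2+j$, so $\vol(\chi_j.\alpha,\alpha)\geq1/2$ for all $j$.
\end{remark}

\subsection{A ray which is not directed by a filtration.}\label{sect:cantor}

In this section, $X$ is integral of dimension $n\geq1$, $L$ is ample and $R=R(X,L)$. We assume that there is $\pi\in\field^\times$ with $r:=\val(\pi)>0$.

By Noether normalisation, $R$ is finite over a polynomial ring $A=\field[z_0,\dots,z_n]$, with all $z_i\in R_d$ for some $d\geq1$. The \textit{$z$-degree} of an element of $A\cap R_m$ is $m/d$. Let $\alpha$ be the minimum of the finitely many extensions to $\Frac R$ of the Gauss valuation of $A$. Then
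\begin{equation}\label{eq:gauss}
\alpha(fs)=\alpha(f)+\alpha(s)\quad\text{for }f\in A,\ s\in R.
\end{equation}
Moreover, every semivaluation $\xi$ of $R$ which extends $\val$ and is nonnegative on the $z_i$ satisfies $\xi\geq\alpha$. Indeed, the minimal polynomial $Y^q+f_1Y^{q-1}+\dots+f_q$ of $s\in R$ has coefficients in $A$, and
$$\xi(s)\geq\min_i\xi(f_i)/i\geq\min_i\alpha(f_i)/i=\alpha(s),$$
the last equality being read off from the Newton polygon. It follows that $\alpha=\alpha^\phi$ for $\phi=d^{-1}\log\max_i|z_i|$, so $\alpha\in\cN(R)$.

Let $P\in A$ be homogeneous of $z$-degree $e\geq1$, with $\alpha(P)=0$. We define $\chi_P\in\cN_0(R)$ by
$$\chi_P(s)=e\cdot\max\{i:s\in P^iR\}.$$
Since $N_m$ is asymptotic to a multiple of $m^n$, we have
\begin{equation}\label{eq:dist}
\lim_mN_m^{-1}\dim\{s\in R_m:\chi_P(s)\geq\tau m\}=(1-d\tau)^n,\qquad0\leq\tau<1/d.
\end{equation}

\begin{lemma}\label{lem:close}
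Let $P,Q$ be as above, of the same $z$-degree $e$. If $\alpha(P-Q)\geq te$, then $t\chi_P.\alpha=t\chi_Q.\alpha$.
\end{lemma}
\begin{proof}
Write $s=P^if$ with $i$ maximal, and expand $s=\sum_l\binom ilQ^l(P-Q)^{i-l}f$. On each term, $t\chi_Q+\alpha$ is at least $lte+(i-l)te+\alpha(f)$. By \eqref{eq:gauss}, this number equals $t\chi_P(s)+\alpha(s)$. Thus $t\chi_Q.\alpha\geq t\chi_P+\alpha$, and hence $t\chi_Q.\alpha\geq t\chi_P.\alpha$. We conclude by symmetry.
\end{proof}

For $j\geq1$, set
$$S_j=\Big\{\sum_{i=1}^j\epsilon_i\pi^{4^i}:\epsilon_i\in\{0,1\}\Big\},\qquad P_j=\prod_{a\in S_j}(z_1-az_0),\qquad T_j=2^{j+1}r,$$
and write $\chi_j=\chi_{P_j}$. We call the $\epsilon_i$ the \textit{digits} of $a\in S_j$. Two elements whose digits first differ in place $i$ have a difference of valuation $4^ir$.

We have $\alpha(P_{j+1}-P_j^2)\geq4^{j+1}r=2^{j+1}T_j$. By Lemma \ref{lem:close}, $t\chi_{j+1}.\alpha=t\chi_{P_j^2}.\alpha$ for $t\leq T_j$. Also $0\leq\chi_j-\chi_{P_j^2}\leq2^j$. So for $t\leq T_j$, the norms $t\chi_{j+1}.\alpha$ and $t\chi_j.\alpha$ are at bounded $d_\infty$-distance, uniformly in the degree. The class
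$$\rho_t:=[t\chi_j.\alpha]\in\cN(R)/\!\sim,\qquad T_j\geq t,$$
is therefore independent of $j$, and $\rho$ is a ray starting at $\alpha$. By \eqref{eq:volaction} and \eqref{eq:dist},
\begin{equation}\label{eq:slope}
\vol(\rho_t,\alpha)=\frac{t}{d(n+1)}.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $s\in R$ be nonzero and homogeneous. There is a constant $C_s$ such that, for all large $j$ and $t=T_j$, all $l\geq1$, and all nonzero homogeneous $f\in A$ of $z$-degree $e$,
$$(t\chi_j.\alpha)(s^lf)\leq\alpha(f)+4te+lC_s.$$
\end{lemma}
\begin{proof}
For $a\in S_j$, take the monomial valuation of $A$ with weights $(0,2^jt,0,\dots,0)$ in the coordinates $z_0,z_1-az_0,z_2,\dots,z_n$, and extend it to a valuation $\xi_a$ of $\Frac R$. Then $\xi_a\geq\alpha$ on $R$, and $\xi_a(P_j)\geq2^jt$. By \eqref{eq:gauss}, $\xi_a\geq t\chi_j+\alpha$, hence
\begin{equation}\label{eq:xi}
\xi_a\geq t\chi_j.\alpha.
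\end{equation}

View $f$ as a polynomial in $z_2,\dots,z_n$, and choose a coefficient $f_1(z_0,z_1)$ with $\alpha(f_1)=\alpha(f)$. Then $\xi_a(f)\leq\xi_a(f_1)$. Factoring $f_1(1,z)$ over $\bar\field$ gives
\begin{equation}\label{eq:roots}
0\leq\xi_a(f)-\alpha(f)\leq\sum_\zeta\min(2^jt,\val(a-\zeta)),
\end{equation}
where $\zeta$ runs over the roots of nonnegative valuation, counted with multiplicity. There are at most $e$ of these.

Fix $\zeta$, and let $a_0\in S_j$ be closest to it, so that $\val(a-\zeta)\leq\val(a-a_0)$ for all $a\in S_j$. The digits of a proportion $2^{-i}$ of $S_j$ first differ from those of $a_0$ in place $i$. The mean over $a\in S_j$ of the term of \eqref{eq:roots} given by $\zeta$ is thus at most
$$t+\sum_{i=1}^j2^{-i}4^ir\leq2t.$$
So the nonnegative quantity $\xi_a(f)-\alpha(f)$ has mean at most $2te$.

Since $R$ is a domain integral over $A$, there is a nonzero homogeneous $s'\in R$ with $b:=ss'\in A$. Let $e_b$ be the $z$-degree of $b$, and fix $i\geq1$ with $2^i\geq2e_b$. Let $j\geq i$. For any $\zeta$, the elements $a\in S_j$ with $\val(a-\zeta)>4^ir$ share their first $i$ digits, so they form a proportion at most $2^{-i}$ of $S_j$. Applying \eqref{eq:roots} to $b$, we find that at least half of the $a\in S_j$ satisfy
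$$\xi_a(s)=\xi_a(b)-\xi_a(s')\leq\alpha(b)+e_b4^ir-\alpha(s')=:C_s.$$
By the bound on the mean, one of these also satisfies $\xi_a(f)\leq\alpha(f)+4te$. The lemma follows from \eqref{eq:xi} for this $a$.
\end{proof}

\begin{proposition}\label{prop:below}
Let $\psi\in\cN^p_0(R)$. If $t\psi.\alpha\leq\rho_t$ for all $t\geq0$, then $\psi\leq0$.
\end{proposition}
\begin{proof}
Suppose that $\eta:=\delta(\psi,0)/2$ is positive. Set
$$\mu=\lim_m\frac{\dim(A\cap R_m)}{N_m}>0,\qquad D=d_1(\psi,0)+1,\qquad M=\frac{4D}{\mu},$$
and choose an integer $q\geq2$ with $\eta(q-1)-M-4\geq\eta q/2$.

Let $\psi'\in\cN_0(R)$ satisfy $d_p(\psi,\psi')<\min(\eta,1)$. Then $\delta(\psi',0)>\eta$, so there is a nonzero $s\in R_{m_0}$, for some $m_0\geq1$, with $\psi'(s)\geq\eta m_0$. Also $d_1(\psi',0)<D$. By Markov's inequality, $\{\psi'\geq-Mm\}$ has codimension at most $\mu N_m/4$ in $R_m$ for large $m$. Its intersection $W_m$ with $A$ therefore has dimension at least $\mu N_m/2$ for large $m$.

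Put $l=(q-1)m/m_0$, so that $s^lW_m\subset R_{qm}$. For nonzero $f\in W_m$,
$$(t\psi'.\alpha)(s^lf)\geq tm(\eta(q-1)-M)+l\alpha(s)+\alpha(f).$$
Take $t=T_j$ with $j$ large, and compare with Lemma \ref{lem:upper}, in which $e=m/d\leq m$. With $C'=|C_s-\alpha(s)|$, we obtain
$$t\psi'.\alpha-t\chi_j.\alpha\geq qm\,(t\eta/2-C')\quad\text{on }s^lW_m-\{0\}.$$
This bounds from below the first $\dim W_m$ entries of the relative spectrum in degree $qm$. Since $N_m/N_{qm}\to q^{-n}$, we conclude that
$$\delta(t\psi'.\alpha,\rho_t)\geq\tfrac12\mu q^{-n}(t\eta/2-C').$$
On the other hand, the hypothesis, \eqref{eq:lip} and Theorem A give $\delta(t\psi'.\alpha,\rho_t)\leq t\,d_p(\psi,\psi')$. Letting $j\to\infty$ yields $d_p(\psi,\psi')\geq\mu q^{-n}\eta/4$. This lower bound does not depend on $\psi'$, which contradicts the density of $\cN_0(R)$ in $\cN_0^p(R)$.
\end{proof}

\subsection{The image of the space of filtrations.}\label{sect:image}

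\begin{proof}[Proof of Theorem C]
Suppose that $\field$ is trivially valued, so that $\cN^p(R)=\cN^p_0(R)$. By Lemma \ref{lem:basepoint}, it is enough to consider rays $\beta$ starting at the trivial norm. Since $[0,\omega]_t=t\omega=t\omega.0$ for every $\omega$, such a ray satisfies $\beta_t=t\beta_1.0$. This proves (1).

Suppose now that $\field$ is nontrivially valued, and keep the notation of Section \ref{sect:cantor}. If the class of $\rho$ were $\iota(\psi)$, Lemma \ref{lem:basepoint} would give $\rho_t=t\psi.\alpha$. Then $\psi\leq0$ by Proposition \ref{prop:below}, so $\vol(\rho_t,\alpha)\leq0$, contradicting \eqref{eq:slope}. Thus $\rho$ lies outside the image of $\iota$.

This image is closed, since $\iota$ is isometric by Theorem B and $\cN^p_0(R)$ is complete. By density, it remains to approximate each $\iota(\chi)$ with $\chi\in\cN_0(R)$ by rays outside the image. The maps $\{\beta_t\}_t\mapsto\{\beta_t+ct\}_t$ are isometries preserving the image, so we may assume $m\leq\chi_m\leq Cm$ on nonzero sections.

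\paragraph{1. Construction of a nearby ray.} Fix $\kappa>dC$. For $T>0$, choose $j$ with $T_j\geq\kappa T$, and set
$$\omega_T=(T\chi.\alpha)\wedge(\kappa T\chi_j.\alpha),\qquad\beta^T_t=[\alpha,\omega_T]_{t/T}\quad(0\leq t\leq T).$$
The classes of these norms do not depend on $j$. Since geodesics are monotone in their endpoints,
\begin{equation}\label{eq:between}
\alpha\leq t(\chi\wedge\kappa\chi_j).\alpha\leq\beta^T_t\leq(t\chi.\alpha)\wedge(\kappa t\chi_j.\alpha)\leq\alpha+Ct.
\end{equation}
For $T\leq T'$, use the same $j$ for both. Then \eqref{eq:between} gives $\beta^{T'}_T\leq\omega_T$, and hence $\beta^{T'}_t\leq\beta^T_t$ for $t\leq T$. So $\vol(\beta^T_t,\alpha)$ is nonnegative and nonincreasing in $T$, and
$$d_p(\beta^T_t,\beta^{T'}_t)^p\leq(Ct)^{p-1}\big(\vol(\beta^T_t,\alpha)-\vol(\beta^{T'}_t,\alpha)\big).$$
The family $(\beta^T_t)_T$ is therefore Cauchy. Its limit in $\cN^p(R)$ defines a ray $\beta$ starting at $\alpha$, and $\beta_t\leq\rho_{\kappa t}$ by \eqref{eq:between}.

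The filtrations $\chi$ and $\chi\wedge\kappa\chi_j$ agree on the subspace $\{\chi_j\geq Cm/\kappa\}$, and their difference lies in $[0,Cm]$. By \eqref{eq:between}, Theorem A and \eqref{eq:dist},
\begin{equation}\label{eq:near}
\hat d_p(\beta,\iota(\chi))\leq\sup_jd_p(\chi,\chi\wedge\kappa\chi_j)\leq C\big(1-(1-dC/\kappa)^n\big)^{1/p}.
\end{equation}
The right-hand side tends to $0$ as $\kappa\to\infty$.

\paragraph{2. The constructed ray is outside the image.} Suppose that $\beta_t=t\psi.\alpha$ for some $\psi\in\cN^p_0(R)$. Then $t(\psi/\kappa).\alpha\leq\rho_t$ for all $t$, so $\psi\leq0$ by Proposition \ref{prop:below}. It follows that
$$\hat d_p(\beta,\iota(\chi))=d_p(\chi,\psi)\geq\vol(\chi,0)-\vol(\psi,0)\geq1.$$
For large $\kappa$, this contradicts \eqref{eq:near}. Hence $\iota(\chi)$ is a limit of rays outside the image of $\iota$, which completes the proof.
\end{proof}

\begin{thebibliography}{Reb26}

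\bibitem[BBJ21]{BBJ} R. Berman, S. Boucksom and M. Jonsson. A variational approach to the Yau--Tian--Donaldson conjecture. \textit{J. Amer. Math. Soc.} 34 (2021), 605--652.

\bibitem[BC11]{BC} S. Boucksom and H. Chen. Okounkov bodies of filtered linear series. \textit{Compos. Math.} 147 (2011), 1205--1229.

\bibitem[BE21]{BE} S. Boucksom and D. Eriksson. Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry. \textit{Adv. Math.} 378 (2021), 107501.

\bibitem[BHJ17]{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson. Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs. \textit{Ann. Inst. Fourier} 67 (2017), 743--841.

\bibitem[BJ25]{BJ} S. Boucksom and M. Jonsson. A non-Archimedean approach to K-stability, I: Metric geometry of spaces of test configurations and valuations. \textit{Ann. Inst. Fourier} 75 (2025), 829--927.

\bibitem[CM15]{CM} H. Chen and C. Maclean. Distribution of logarithmic spectra of the equilibrium energy. \textit{Manuscripta Math.} 146 (2015), 365--394.

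\bibitem[Cor14]{Cor} C. Cornut. Filtrations and buildings. arXiv:1411.5567.

\bibitem[CT80]{CT} M. Crandall and L. Tartar. Some relations between nonexpansive and order preserving mappings. \textit{Proc. Amer. Math. Soc.} 78 (1980), 385--390.

\bibitem[Dar17]{Dar} T. Darvas. Weak geodesic rays in the space of K\"ahler potentials and the class $\mathcal E(X,\omega)$. \textit{J. Inst. Math. Jussieu} 16 (2017), 837--858.

\bibitem[DL20]{DL} T. Darvas and C. H. Lu. Geodesic stability, the space of rays and uniform convexity in Mabuchi geometry. \textit{Geom. Topol.} 24 (2020), 1907--1967.

\bibitem[Fin25]{Fin} S. Finski. Geometry at infinity of the space of K\"ahler potentials and asymptotic properties of filtrations. \textit{J. Reine Angew. Math.} 818 (2025), 115--164.

\bibitem[G\'er81]{Ger} P. G\'erardin. Immeubles des groupes lin\'eaires g\'en\'eraux. In \textit{Non Commutative Harmonic Analysis and Lie Groups}, Springer, 1981, 138--178.

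\bibitem[GI63]{GI} O. Goldman and N. Iwahori. The space of $p$-adic norms. \textit{Acta Math.} 109 (1963), 137--177.

\bibitem[KK12]{KK} K. Kaveh and A. G. Khovanskii. Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory. \textit{Ann. of Math.} 176 (2012), 925--978.

\bibitem[LM09]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}. Convex bodies associated to linear series. \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 783--835.

\bibitem[LiM99]{LiM} C.-K. Li and R. Mathias. The Lidskii--Mirsky--Wielandt theorem: additive and multiplicative versions. \textit{Numer. Math.} 81 (1999), 377--413.

\bibitem[Par00]{Par1} A. Parreau. Immeubles affines: construction par les normes et \'etude des isom\'etries. In \textit{Crystallographic groups and their generalizations}, Amer. Math. Soc., 2000, 263--302.

\bibitem[Par]{Par2} A. Parreau. La distance vectorielle dans les immeubles affines et les espaces sym\'etriques. Preprint.

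\bibitem[Reb25]{Reb} R. Reboulet. Filtrations and asymptotic geometry of non-Archimedean norms on section rings. arXiv:2508.16322.

\bibitem[Reb26]{RebT} R. Reboulet. Toric flats in spaces of filtrations on section rings. arXiv:2612.33398.

\bibitem[Tru21]{Tru} A. Trusiani. Multipoint Okounkov bodies. \textit{Ann. Inst. Fourier} 71 (2021), 2595--2646.

\bibitem[WN14]{WN} D. Witt Nystr\"om. Transforming metrics on a line bundle to the Okounkov body. \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014), 1111--1161.

\end{thebibliography}

\end{document}
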